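\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Closest-Point Projections in Normed Spaces]{On the Dimension of Closest-Point Projections in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\B}{\operatorname{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
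\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notations}

\begin{document}

\begin{abstract} We study the Marstrand--Mattila theorem for closest-point projections onto $m$-planes in an $n$-dimensional normed space. In the non-linear range $m \leq n-2$, we show that the theorem fails for a smooth, positively curved norm, and we find its sharp replacement. We prove the full theorem for real-analytic norms and for $\ell^{p}$-norms. We also obtain the sharp dimension bound for $C^{1,\alpha}$ norms in the plane. These results answer questions of Iseli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If every point of a set $A \subset \R^{n}$ is replaced by its best approximation from a typical $m$-dimensional subspace, how much of the dimension of $A$ survives? To be precise, fix a strictly convex norm $\|\cdot\|$ on $\R^{n}$. For $V$ in the Grassmannian $G(n,m)$, $1 \leq m \leq n-1$, let $P_{V}x$ be the unique point of $V$ closest to $x$ in this norm. When the norm is Euclidean, $P_{V}$ is the orthogonal projection, and the answer is the theorem of J.M. Marstrand \cite{Mar} and P. Mattila \cite{Ma1}: for every Borel set $A$ and almost every $V$,
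\begin{equation}\label{MM} \dim P_{V}(A) \geq \min\{\dim A,m\}, \quad \text{and} \quad \calH^{m}(P_{V}(A)) > 0 \text{ if } \dim A > m. \end{equation}
Here $\dim$ stands for Hausdorff dimension.

The problem for other norms was taken up by Z. Balogh and A. Iseli \cite{BI}, who proved \eqref{MM} for sufficiently regular norms in the plane by checking the transversality condition of Y. Peres and W. Schlag \cite{PS}. Iseli \cite{Is} then proved \eqref{MM} for $m = n-1$ and all strictly convex $C^{1,1}$ norms on $\R^{n}$, and showed that it can fail for a $C^{1}$ norm on $\R^{2}$. Her method rests on the fact that closest-point projections onto hyperplanes are linear, so that they can be compared with orthogonal ones. For $m \leq n-2$ the maps $P_{V}$ are in general non-linear, and this case was left open. In \cite[\S6.1]{Is}, Iseli states her strong belief that the theorem extends to all codimensions.

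Our first result shows that it does not, even for $C^{\infty}$ norms with positive curvature. We write $|\cdot|$ for the Euclidean norm.

\begin{thm}\label{example} Let $n \geq 3$. There is a $C^{\infty}$ norm on $\R^{n}$, whose unit sphere has positive Gaussian curvature everywhere, with the following property. For each $1 \leq m \leq n-2$ there are non-empty open sets $\calU \subset G(n,m)$ and $D \subset \R^{n-1} \times \{0\}$ such that
\begin{displaymath} |P_{V}x| = |x|, \qquad x \in D, \: V \in \calU. \end{displaymath}
\end{thm}

Thus a piece of an $(n-2)$-sphere is sent into an $(m-1)$-sphere by all the projections in an open family. In $\R^{3}$, there is a circular arc whose points all have the same closest point on $V$, for an open set of lines $V$.

What remains of \eqref{MM}? It turns out that Theorem \ref{example} displays the worst behaviour possible. We call a norm \emph{strongly convex} if $\|\cdot\|^{2} - c|\cdot|^{2}$ is convex for some $c > 0$. For $C^{2}$ norms, this means that the unit sphere has positive Gaussian curvature.

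\begin{thm}\label{main} Let $\|\cdot\|$ be a strictly convex $C^{1,1}$ norm on $\R^{n}$, let $1 \leq m \leq n-1$, and let $A \subset \R^{n}$ be a Borel set with $\dim A = s$.
\begin{itemize}
\item[(i)] For almost every $V \in G(n,m)$,
\begin{displaymath} \dim P_{V}(A) \geq \min\{s,n-1\} - (n-1-m), \end{displaymath}
and $\calH^{m}(P_{V}(A)) > 0$ if $s > n-1$.
\item[(ii)] If the norm is strongly convex, then also $\dim P_{V}(A) \geq \min\{s,m-1\}$ for almost every $V \in G(n,m)$.
\end{itemize}
These bounds are sharp. For $m \leq n-2$, the norm and the set $\calU$ of Theorem \ref{example}, and any $s \in [0,n-1]$, there is a compact set $A$ with $\dim A = s$ such that, for all $V \in \calU$,
\begin{equation}\label{sharp} \dim P_{V}(A) \leq \max\big\{\min\{s,m-1\},\, s - (n-1-m)\big\} \quad \text{and} \quad \calH^{m}(P_{V}(A)) = 0. \end{equation}
\end{thm}

\begin{remark} In other words, the best almost sure lower bound valid for all smooth, positively curved norms is
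\begin{displaymath} \dim P_{V}(A) \geq \begin{cases} s, & 0 \leq s \leq m-1,\\ m-1, & m-1 \leq s \leq n-2,\\ s-(n-1-m), & n-2 \leq s \leq n-1,\\ m, & n-1 \leq s \leq n, \end{cases} \end{displaymath}
and the threshold for positive measure is $n-1$, whatever $m$ is. For $m = n-1$ we get back \eqref{MM}. Sharp bounds of a similar staircase shape were found by E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and T. Keleti \cite{JJK} for families of orthogonal projections with few parameters. Here the parameter ranges over the whole Grassmannian, and the loss is caused by non-linearity.
\end{remark}

The unit sphere in Theorem \ref{example} is glued together from pieces of ellipsoids. Some gluing is unavoidable: Iseli's prediction is correct for all real-analytic norms, and also for the $\ell^{p}$-norms.

\begin{thm}\label{analytic} Let $1 \leq m \leq n-2$. Assume that $\|\cdot\|$ is either real-analytic on $\R^{n} \setminus \{0\}$, or the $\ell^{p}$-norm with $1 < p < \infty$. Then \eqref{MM} holds for every Borel set $A \subset \R^{n}$ and almost every $V \in G(n,m)$.
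\end{thm}

The proofs of Theorems \ref{main} and \ref{analytic} follow the energy method of R. Kaufman \cite{Ka}, so the task is to estimate how often $P_{V}x$ and $P_{V}y$ are close. We do this by sorting the planes $V$ according to the direction of $x - P_{V}x$. This direction determines both a vector in $V$ and a vector orthogonal to $V$, and the remaining freedom in $V$ behaves like the Euclidean family $G(n-2,m-1)$.

Finally, we return to the plane. In the introduction of \cite{Is}, Iseli asks what happens between her positive result for $C^{1,1}$ and her counterexample for $C^{1}$. We show that \eqref{MM} fails in every class $C^{1,\alpha}$ with $\alpha < 1$, and determine by how much.

\begin{thm}\label{holder} Let $0 < \alpha < 1$. If $\|\cdot\|$ is a strictly convex $C^{1,\alpha}$ norm on $\R^{2}$, and $A \subset \R^{2}$ is a Borel set with $\dim A = s$, then
\begin{displaymath} \dim P_{V}(A) \geq \min\left\{s,\frac{s+\alpha}{2},1\right\} \end{displaymath}
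for almost every line $V$. Conversely, for $\alpha < s < 2-\alpha$ there are a strictly convex $C^{1,\alpha}$ norm and a compact set $A$ with $\dim A = s$ such that $\dim P_{V}(A) \leq (s+\alpha)/2$ for a set of lines $V$ of positive measure.
\end{thm}

Here the lower bound is a quick consequence of the exceptional set estimate of K. Ren and H. Wang \cite{RW}. The example combines the grid sets of Kaufman and Mattila \cite{KM} with Iseli's idea of letting the Gauss map expand a set of exceptional directions. It also gives counterexamples for hyperplanes in $\R^{n}$, see Remark \ref{hyperplanes}.

\section{Notations, definitions and the proof of Theorem \ref{example}}

\begin{notation} The orthogonal projection onto $V$ is denoted by $\pi_{V}$. Balls, distances and orthogonality are Euclidean, and $S^{n-1}$ is the Euclidean unit sphere. We give $G(n,m)$ the metric induced by the operator norm of $\pi_{V} - \pi_{W}$, and write $\gamma$ for its invariant probability measure. We write $X \lesssim Y$ if $X \leq CY$, where $C$ may depend on $n$, the norm, and other data fixed at the time. For $0 < m < n$ we have
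\begin{equation}\label{grass} \gamma(\{V : |\pi_{V}b| \leq \delta\}) \lesssim (\delta/|b|)^{m}, \qquad b \in \R^{n} \setminus \{0\}, \: \delta > 0, \end{equation}
see \cite[Lemma 3.11]{Ma2}. The $t$-energy of a measure is $I_{t}(\mu) = \iint |x-y|^{-t} \, d\mu x \, d\mu y$. A Borel set of dimension larger than $t$ carries a compactly supported probability measure of finite $t$-energy, and a set carrying such a measure has dimension at least $t$, see \cite[Chapter 8]{Ma2}.
\end{notation}

All our norms are strictly convex and $C^{1}$ away from the origin. Set
\begin{displaymath} F(z) := \|z\| \quad \text{and} \quad J(z) := \nabla F(z), \qquad z \neq 0. \end{displaymath}
The norm is $C^{1,\alpha}$ if $J$ is $\alpha$-H\"older on $S^{n-1}$. The map $J$ is odd, positively homogeneous of degree zero, and satisfies $J(z) \cdot z = F(z)$. Its values lie on the unit sphere of the dual norm, which is mapped onto $S^{n-1}$ in a bi-Lipschitz manner by the radial projection. By compactness and uniqueness, $(x,V) \mapsto P_{V}x$ is continuous. If $x \notin V$, then $a \mapsto F(x-a)$ is convex and differentiable on $V$, so
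\begin{equation}\label{euler} a = P_{V}x \quad \Longleftrightarrow \quad a \in V \text{ and } J(x-a) \perp V. \end{equation}

\begin{proof}[Proof of Theorem \ref{example}] Let $e_{1},\ldots,e_{n}$ be the standard basis. Consider the following functions of $u \in \R^{n-1}$:
\begin{displaymath} g_{0}(u) = 2\sqrt{1 - |u|^{2}/2} \quad \text{and} \quad g_{1}(u) = 1 + \sqrt{1 - |u|^{2}}. \end{displaymath}
The graph of $g_{0}$ is the upper half of an ellipsoid centred at $0$, and the graph of $g_{1}$ is the upper half of the sphere $e_{n} + S^{n-1}$. Both functions equal $2 - |u|^{2}/2 + O(|u|^{4})$. Let $\chi$ be a smooth even function, supported in the unit ball and equal to one on $B(0,1/2)$, and put
\begin{displaymath} g(u) := g_{0}(u) + \chi(u/\varepsilon)(g_{1}(u) - g_{0}(u)). \end{displaymath}
The derivatives of $g - g_{0}$ of order at most two are $O(\varepsilon^{2})$. So, for small $\varepsilon > 0$, the set $\{(u,t) : |u| \leq \sqrt{2}, \, |t| \leq g(u)\}$ is a symmetric convex body with a smooth, positively curved boundary. We take it as the unit ball. The unit sphere of this norm contains the relatively open cap
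\begin{displaymath} \Gamma := \{(u,g_{1}(u)) : |u| < \varepsilon/2\} \subset e_{n} + S^{n-1}. \end{displaymath}

Suppose now that $x \perp e_{n}$ and $x \notin V$, and that $a = P_{V}x$ satisfies
\begin{equation}\label{inCap} \frac{a-x}{\|a-x\|} \in \Gamma. \end{equation}
Then $a - x = \rho(e_{n} + \nu)$, where $\rho > 0$ and $\nu$ is the unit normal of $\Gamma$ at $e_{n} + \nu$. By \eqref{euler}, $\nu$ is orthogonal to $V$, and in particular to $a$. Apply Pythagoras' theorem to both sides of the identity
\begin{displaymath} x + \rho e_{n} = a - \rho\nu. \end{displaymath}
The result is $|x|^{2} + \rho^{2} = |a|^{2} + \rho^{2}$, that is, $|P_{V}x| = |x|$.

Since \eqref{inCap} is an open condition on $(x,V)$, it remains to find one pair satisfying it. Let $\nu = -(\sin\varphi)e_{1} + (\cos\varphi)e_{n}$, with $\varphi > 0$ so small that $e_{n} + \nu \in \Gamma$, and set
\begin{displaymath} a := e_{1} + \frac{\sin\varphi}{1 + \cos\varphi}(e_{n} + \nu). \end{displaymath}
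Then $a \cdot \nu = 0$, so there is a plane $V \in G(n,m)$ with $a \in V \subset \nu^{\perp}$. We have $e_{1} \notin V$, and $P_{V}e_{1} = a$ by \eqref{euler}. Hence \eqref{inCap} holds for the pair $(e_{1},V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first study the direction in which a point is projected. Parts (i) and (ii) are then proved by two separate arguments, and the sharpness is read off from Theorem \ref{example}.

\subsection{The direction of projection} For $x \notin V$, write
\begin{displaymath} w_{V}(x) := \frac{x - P_{V}x}{|x - P_{V}x|} \in S^{n-1}. \end{displaymath}
If $w = w_{V}(x)$ and $x = P_{V}x + \rho w$, then \eqref{euler} gives $J(w) \cdot x = \rho F(w)$. So the direction determines the projection:
\begin{equation}\label{foot} P_{V}x = a_{x}(w_{V}(x)), \quad \text{where} \quad a_{x}(w) := x - \frac{J(w) \cdot x}{F(w)}\,w. \end{equation}
Note that $a_{x}(w) \perp J(w)$ for every $w$, and that $a_{x}$ is Lipschitz on any subset of $S^{n-1}$ where $J$ is. Also, for $x \neq 0$ we have $P_{V}x = 0$ only if $V \perp J(x)$, whence
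\begin{equation}\label{trivial} \gamma(\{V : x \in V \text{ or } P_{V}x = 0\}) = 0, \qquad x \neq 0. \end{equation}

\begin{lemma}\label{flag} Let $u_{1},u_{2} \in \R^{n}$ be orthonormal, and let $b$ be orthogonal to both, with $0 \leq |b| \leq 1$. Then, for $\delta > 0$,
\begin{displaymath} \gamma(\{V : \dist(u_{1},V) \leq \delta, \: |\pi_{V}u_{2}| \leq \delta, \: |\pi_{V}b| \leq \delta\}) \lesssim \delta^{n-1}\left(\frac{\delta}{\delta + |b|}\right)^{m-1}. \end{displaymath}
\end{lemma}

\begin{proof} We may assume that $\delta$ is small. The family $\calG := \{W : u_{1} \in W \subset u_{2}^{\perp}\}$ is an isometric copy of $G(n-2,m-1)$, and has dimension
\begin{displaymath} d = (m-1)(n-1-m) = m(n-m) - (n-1). \end{displaymath}
Let $V$ satisfy the three conditions. Normalising $\pi_{V}u_{1}$ and $\pi_{V^{\perp}}u_{2}$, we get an orthonormal pair within distance $\lesssim \delta$ of $(u_{1},u_{2})$. Some orthogonal map within distance $\lesssim \delta$ of the identity takes this pair to $(u_{1},u_{2})$. It takes $V$ to a plane $W \in \calG$ at distance $\lesssim \delta$ from $V$, and $|\pi_{W}b| \lesssim \delta$.

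Choose a maximal $\delta$-separated family among the planes $W$ so obtained. The open balls of radius $\delta/2$ around them in $\calG$ are disjoint, and lie in a set of the form $\{W \in \calG : |\pi_{W}b| \leq C\delta\}$. The invariant probability of this set in $\calG$ is $\lesssim (\delta/(\delta + |b|))^{m-1}$. For $1 < m < n-1$ this is \eqref{grass} in $G(n-2,m-1)$, for $m = 1$ it is trivial, and for $m = n-1$ it follows from $\pi_{W}b = b$. Thus the planes $V$ can be covered by $\lesssim \delta^{-d}(\delta/(\delta + |b|))^{m-1}$ balls of radius $\lesssim \delta$, and each of these has $\gamma$-measure $\lesssim \delta^{m(n-m)}$.
\end{proof}

\begin{lemma}\label{cap} Assume that $J$ is Lipschitz on $\Omega \subset S^{n-1}$, and fix $\varepsilon,R > 0$. Then, uniformly for $|x| \leq R$ and for balls $B$ of any radius $\delta > 0$,
\begin{displaymath} \gamma(\{V : x \notin V, \: |P_{V}x| \geq \varepsilon, \: w_{V}(x) \in \Omega \cap B\}) \lesssim \delta^{n-1}. \end{displaymath}
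\end{lemma}

\begin{proof} Fix one plane $V_{0}$ in the set, and let $w_{0} = w_{V_{0}}(x)$ and $a_{0} = P_{V_{0}}x$. For any other plane $V$ in the set, $|J(w_{V}(x)) - J(w_{0})| \lesssim \delta$, and $|P_{V}x - a_{0}| \lesssim \delta$ by \eqref{foot}. Hence $|\pi_{V}J(w_{0})| \lesssim \delta$ and $\dist(a_{0},V) \lesssim \delta$. The vectors $a_{0}$ and $J(w_{0})$ are orthogonal and have length $\gtrsim 1$, so Lemma \ref{flag} applies with $b = 0$.
\end{proof}

\subsection{Part (i)} The idea is to record the direction $w_{V}(x)$ together with the point $P_{V}x$. The fibres of the resulting map are half-lines, and the extra coordinate lives in the set
\begin{displaymath} \Sigma_{V} := \{w \in S^{n-1} : J(w) \perp V\}, \end{displaymath}
which is typically at most $(n-1-m)$-dimensional.

We begin with the last assertion. For $\delta = 2^{-j}$, let $N(E,\delta)$ be the number of closed dyadic cubes of side $\delta$ meeting a set $E$. There are $\lesssim \delta^{1-n}$ such cubes meeting $S^{n-1}$. Since $J$ is Lipschitz on $S^{n-1}$, a cube containing $w_{0} \in S^{n-1}$ can meet $\Sigma_{V}$ only if $|\pi_{V}J(w_{0})| \lesssim \delta$. So \eqref{grass} gives
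\begin{equation}\label{shadow} \int N(\Sigma_{V},\delta) \, d\gamma V \lesssim \delta^{-(n-1-m)}. \end{equation}
By Chebyshev's inequality and the Borel--Cantelli lemma, the upper box dimension satisfies $\overline{\dim}_{\B}\Sigma_{V} \leq n-1-m$ for almost every $V$.

We may assume that $s > 0$. If $s \leq n-1$, let $0 < t < s$, and otherwise let $t = n-1$. Choose a compact set $K \subset A \setminus \{0\}$ and a probability measure $\mu$ on $K$ with $I_{t}(\mu) < \infty$. For $\varepsilon > 0$, put
\begin{displaymath} K_{V} := \{x \in K : |P_{V}x| \geq \varepsilon \text{ and } |x - P_{V}x| \geq \varepsilon\}. \end{displaymath}
By \eqref{trivial} and Fubini's theorem, $\mu(K_{V}) \to 1$ as $\varepsilon \to 0$, for almost every $V$. It is therefore enough to fix $\varepsilon$ and consider the planes with $\mu(K_{V}) > 0$. Define
\begin{displaymath} \Psi_{V} \colon K_{V} \to P_{V}(K) \times \Sigma_{V}, \qquad \Psi_{V}x := (P_{V}x,w_{V}(x)). \end{displaymath}
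We claim that, uniformly for distinct $x,y \in K$ and $\delta > 0$,
\begin{equation}\label{psi} \gamma(\{V : x,y \in K_{V}, \: |\Psi_{V}x - \Psi_{V}y| \leq \delta\}) \lesssim \left(\frac{\delta}{|x-y|}\right)^{n-1}. \end{equation}
Indeed, for a plane $V$ in this set, write $x = P_{V}x + \rho w$ and $y = P_{V}y + \rho'w'$ with $w = w_{V}(x)$ and $w' = w_{V}(y)$. Then $0 < \rho' \lesssim 1$, and
\begin{displaymath} y - x = (P_{V}y - P_{V}x) + \rho'(w' - w) + (\rho' - \rho)w. \end{displaymath}
So $\dist(y-x,\R w) \lesssim \delta$, which confines $w$ to two balls of radius $\lesssim \delta/|x-y|$. Now \eqref{psi} follows from Lemma \ref{cap}.

Suppose first that $s \leq n-1$. Since $t < n-1$, integrating \eqref{psi} yields
\begin{displaymath} \int \iint_{K_{V} \times K_{V}} |\Psi_{V}x - \Psi_{V}y|^{-t} \, d\mu x \, d\mu y \, d\gamma V \lesssim I_{t}(\mu) < \infty. \end{displaymath}
Hence, for almost every $V$ with $\mu(K_{V}) > 0$, the product inequality \cite[Theorem 8.10]{Ma2} gives
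\begin{displaymath} t \leq \dim \Psi_{V}(K_{V}) \leq \dim P_{V}(K) + \overline{\dim}_{\B}\Sigma_{V} \leq \dim P_{V}(A) + n-1-m. \end{displaymath}
Letting $t \nearrow s$ finishes this case.

Suppose next that $s > n-1$. Here we work one scale at a time, counting close pairs and using the Cauchy--Schwarz inequality, as in the discrete Marstrand theorem of \cite[\S4]{Or}. Let
\begin{displaymath} X(V,\delta) := \mu \times \mu(\{(x,y) \in K_{V} \times K_{V} : |\Psi_{V}x - \Psi_{V}y| \leq \sqrt{2n}\,\delta\}). \end{displaymath}
The set $K_{V}$ can be partitioned into at most $N(P_{V}(K),\delta)N(\Sigma_{V},\delta)$ Borel sets, whose $\Psi_{V}$-images have diameter at most $\sqrt{2n}\,\delta$. Thus
\begin{equation}\label{CS} \mu(K_{V})^{2} \leq [\delta^{m}N(P_{V}(K),\delta)] \cdot [\delta^{n-1-m}N(\Sigma_{V},\delta)] \cdot [\delta^{1-n}X(V,\delta)]. \end{equation}
By \eqref{shadow}, \eqref{psi} and $I_{n-1}(\mu) < \infty$, the last two factors have $\gamma$-integrals bounded independently of $\delta$. Fatou's lemma, applied to their sum, shows that for almost every $V$ both stay bounded along some sequence $\delta \to 0$. If $\mu(K_{V}) > 0$, it follows from \eqref{CS} that $\limsup_{\delta \to 0} \delta^{m}N(P_{V}(K),\delta) > 0$. On the other hand, the $\delta$-neighbourhood of $P_{V}(K)$ in $V$ has $\calH^{m}$-measure $\gtrsim \delta^{m}N(P_{V}(K),\delta)$, and these neighbourhoods decrease to the compact set $P_{V}(K)$. So $\calH^{m}(P_{V}(K)) > 0$, and (i) is proved.

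\subsection{Part (ii)} The following local notion will also be used in the next section.

\begin{definition} The projections are \emph{$k$-transversal at $(x,V_{0})$} if there are an open neighbourhood $\calU$ of $V_{0}$ and constants $C,r > 0$ such that
\begin{displaymath} \gamma(\{V \in \calU : |P_{V}x - P_{V}y| \leq \delta\}) \leq C\left(\frac{\delta}{|x-y|}\right)^{k}, \qquad 0 < |x-y| < r, \: \delta > 0. \end{displaymath}
\end{definition}

No uniformity in $(x,V_{0})$ is needed for the energy method.

\begin{lemma}\label{energy} Let $1 \leq k \leq m$. Assume that, for every $x \neq 0$, the projections are $k$-transversal at $(x,V_{0})$ for almost every $V_{0}$. If $A$ is a Borel set, then $\dim P_{V}(A) \geq \min\{\dim A,k\}$ for almost every $V$. If $k = m < \dim A$, then $\calH^{m}(P_{V}(A)) > 0$ for almost every $V$.
\end{lemma}

\begin{proof} Let $0 < t < \min\{\dim A,k\}$, and let $\mu$ be a probability measure with compact support in $A \setminus \{0\}$ and $I_{t}(\mu) < \infty$. For $\mu$-almost every $x$, and for $\calU$ and $r$ as in the definition,
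\begin{displaymath} \int_{\calU}\int_{|x-y| < r} |P_{V}x - P_{V}y|^{-t} \, d\mu y \, d\gamma V \lesssim \int |x-y|^{-t} \, d\mu y < \infty. \end{displaymath}
Countably many of the sets $\calU$ cover almost all of $G(n,m)$. So, for $\mu \times \gamma$-almost every $(x,V)$, there is $j \in \N$ such that
\begin{equation}\label{localEnergy} \int_{|x-y| < 1/j} |P_{V}x - P_{V}y|^{-t} \, d\mu y \leq j. \end{equation}
This is a Borel condition on $(x,V)$. By Fubini's theorem, for almost every $V$ we can find $j$ and a compact set $K \subset A$, with $\mu(K) > 0$ and diameter less than $1/j$, such that \eqref{localEnergy} holds for all $x \in K$. The image of $\mu|_{K}$ under $P_{V}$ then has finite $t$-energy, so $\dim P_{V}(A) \geq t$.

If $k = m < \dim A$, choose $\mu$ with $I_{m}(\mu) < \infty$. Fatou's lemma shows that the same argument works with \eqref{localEnergy} replaced by
\begin{displaymath} \liminf_{i \to \infty} 2^{im}\mu(\{y : |x-y| < 1/j, \: |P_{V}x - P_{V}y| \leq 2^{-i}\}) \leq j. \end{displaymath}
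Now the image of $\mu|_{K}$ has finite lower $m$-density at every point of $P_{V}(K)$. By \cite[Theorem 2.12]{Ma2}, it is absolutely continuous with respect to $\calH^{m}$ on $V$.
\end{proof}

Call a direction $w_{0} \in S^{n-1}$ \emph{regular} if it has a neighbourhood $\Omega \subset S^{n-1}$ on which $J$ is Lipschitz and
\begin{equation}\label{regular} \dist(J(w'),\R J(w)) \gtrsim |w' - w|, \qquad w,w' \in \Omega. \end{equation}
The inequality \eqref{regular} holds, for small $\Omega$, whenever $F^{2} - c|\cdot|^{2}$ is convex near $w_{0}/F(w_{0})$ for some $c > 0$. Indeed, $\nabla(F^{2}) = 2FJ$, so nearby points with $F(z) = F(z') = 1$ satisfy
\begin{displaymath} (J(z) - J(z')) \cdot (z-z') \geq c|z-z'|^{2}. \end{displaymath}
This gives $|J(w) - J(w')| \gtrsim |w-w'|$. Since $J(w)$ and $J(w')$ are nearby points on the dual unit sphere, the sine of the angle between them is comparable to $|J(w) - J(w')|$, and \eqref{regular} follows.

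In particular, all directions are regular for a strongly convex $C^{1,1}$ norm. Part (ii) is empty for $m = 1$. For $m \geq 2$ it follows from \eqref{trivial}, Lemma \ref{energy} and the next proposition.

\begin{proposition}\label{trans1} Assume that $x \notin V_{0}$ and $P_{V_{0}}x \neq 0$, and that $w_{V_{0}}(x)$ is regular. Then the projections are $(m-1)$-transversal at $(x,V_{0})$.
\end{proposition}

\begin{proof} Fix a small closed ball $B$ around $x - P_{V_{0}}x$, not containing the origin, whose radial projection lies in the set $\Omega$ of \eqref{regular}. Then $J$ is Lipschitz on $B$. Choose $\calU$ and $r < 1$ so small that, for $V \in \calU$ and $|x-y| < r$, we have $|P_{V}x| \gtrsim 1$ and
\begin{displaymath} x - P_{V}x, \quad y - P_{V}x, \quad y - P_{V}y \quad \in B. \end{displaymath}
Write $y = x + hv$ with $0 < h < r$ and $|v| = 1$, and put $\tau := \delta/h$. We may assume that $\tau \leq 1$; note that $\delta \leq \tau$. The constants below do not depend on $h$, $v$ or $\delta$. Let
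\begin{displaymath} \calE := \{V \in \calU : |P_{V}x - P_{V}y| \leq \delta\} \quad \text{and} \quad \sigma(w) := \dist(v,\R w), \quad w \in S^{n-1}. \end{displaymath}

For $V \in \calE$, consider the vector $\eta_{V} := J(y - P_{V}x)$. It lies within distance $\lesssim \delta$ of $J(y - P_{V}y) \in V^{\perp}$, so
\begin{equation}\label{eta1} |\pi_{V}\eta_{V}| \lesssim \delta, \quad \text{and in particular} \quad |\eta_{V} \cdot P_{V}x| \lesssim \delta. \end{equation}
On the other hand, with $w = w_{V}(x)$, the inequality \eqref{regular} gives
\begin{equation}\label{eta2} \dist(\eta_{V},\R J(w)) \gtrsim \dist(y - P_{V}x,\R w) = h\sigma(w). \end{equation}

Pick planes $V_{1},\ldots,V_{M} \in \calE$ such that the directions $w_{j} := w_{V_{j}}(x)$ form a maximal $\delta$-separated subset of $\{w_{V}(x) : V \in \calE\}$. Let $a_{j} := P_{V_{j}}x$, recall that $a_{j} \perp J(w_{j})$, and decompose
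\begin{displaymath} \eta_{V_{j}} = \alpha_{j}J(w_{j}) + \beta_{j}a_{j} + b_{j}, \qquad b_{j} \perp J(w_{j}), \: b_{j} \perp a_{j}. \end{displaymath}
Here $|\alpha_{j}|,|b_{j}| \lesssim 1$, and $|\beta_{j}| \lesssim \delta$ by \eqref{eta1}. So \eqref{eta2} implies $\delta + |b_{j}| \gtrsim \delta + h\sigma(w_{j})$.

Suppose that $V \in \calE$ and $|w_{V}(x) - w_{j}| \leq \delta$. Then $|P_{V}x - a_{j}| \lesssim \delta$ by \eqref{foot}, and hence $|\eta_{V} - \eta_{V_{j}}| \lesssim \delta$. Using \eqref{euler} and \eqref{eta1}, we find that
\begin{displaymath} \dist(a_{j},V) \lesssim \delta, \qquad |\pi_{V}J(w_{j})| \lesssim \delta \qquad \text{and} \qquad |\pi_{V}b_{j}| \lesssim \delta. \end{displaymath}
We apply Lemma \ref{flag} for each $j$ and sum:
\begin{equation}\label{key} \gamma(\calE) \lesssim \sum_{j=1}^{M} \delta^{n-1}\left(\frac{\tau}{\tau + \sigma(w_{j})}\right)^{m-1} \lesssim \int_{W} \left(\frac{\tau}{\tau + \sigma(w)}\right)^{m-1} d\calH^{n-1}w, \end{equation}
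where $W$ is the union of the disjoint open caps of radius $\delta/2$ around the points $w_{j}$. For the second inequality we used that $\sigma$ is $1$-Lipschitz and $\delta \leq \tau$.

The set $\{\sigma \leq \lambda\}$ is covered by two caps of radius $\lesssim \lambda$ around $\pm v$. Since $m-1 < n-1$, the function $\sigma^{1-m}$ is integrable on $S^{n-1}$, and \eqref{key} yields $\gamma(\calE) \lesssim \tau^{m-1}$.
\end{proof}

\subsection{Sharpness} The set $D$ found in the proof of Theorem \ref{example} is a neighbourhood of $e_{1}$ in $\R^{n-1} \times \{0\}$, disjoint from all the planes $V \in \calU$. Choose a closed $(n-2)$-dimensional cap $S \subset S^{n-1} \cap D$ and an interval $I = [1,1+c]$ such that $\{tx : t \in I, \, x \in S\} \subset D$. Let $V \in \calU$.

If $s \leq n-2$, let $A \subset S$ be any compact set of dimension $s$. Then $P_{V}(A)$ lies in the $(m-1)$-sphere $S^{n-1} \cap V$. Moreover, $P_{V}$ is smooth off $V$. This follows from \eqref{euler} and the implicit function theorem, because the kernel of the positive semidefinite matrix $D^{2}F(x - P_{V}x)$ is spanned by $x - P_{V}x \notin V$. Hence $\dim P_{V}(A) \leq \min\{s,m-1\}$.

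If $n-2 < s \leq n-1$, let $T \subset I$ be a compact set of zero length and dimension $s - (n-2)$, and let $A := \{tx : t \in T, \, x \in S\}$. Then $\dim A = s$, while $P_{V}(A)$ is contained in $\{a \in V : |a| \in T\}$. The latter set is $\calH^{m}$-null and has dimension $m - 1 + \dim T = s - (n-1-m)$. This proves \eqref{sharp} and completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{analytic}}

To pass from the exponent $m-1$ to $m$, we show that the set $W$ in \eqref{key} is thin. This depends on the third derivatives of the norm, through the functions
\begin{displaymath} f_{x}(z) := J(z) \cdot x, \qquad z \in \R^{n} \setminus \{0\}. \end{displaymath}
Note that $f_{x}$ is bounded, and that $\nabla f_{x}$ is positively homogeneous of degree $-1$.

\begin{proposition}\label{trans2} Let $m \leq n-2$, let $x$ and $V_{0}$ be as in Proposition \ref{trans1}, and write $w_{0} = w_{V_{0}}(x)$. Assume further that $F$ is $C^{\infty}$ near $w_{0}$, and that $\det D^{2}f_{x}(w_{0}) \neq 0$. Then the projections are $m$-transversal at $(x,V_{0})$.
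\end{proposition}

\begin{proof} We continue with the notation from the proof of Proposition \ref{trans1}. For $w \in S^{n-1}$ near $w_{0}$, write $a_{x}(w) = x - \rho(w)w$. Then $\rho$ is smooth and positive. Since $J(\rho(w)w) \perp a_{x}(w)$, we have
\begin{displaymath} g_{h,v}(w) := \frac{J(y - a_{x}(w)) \cdot a_{x}(w)}{h} = \int_{0}^{1} v \cdot D^{2}F(\rho(w)w + thv)\,a_{x}(w) \, dt. \end{displaymath}
The right hand side is smooth in $(h,v,w)$, up to and including $h = 0$. As $D^{2}F(w)w = 0$, its value at $h = 0$ is
\begin{displaymath} g_{0,v}(w) = \rho(w)^{-1}\,v \cdot D^{2}F(w)x = \rho(w)^{-1}\,v \cdot \nabla f_{x}(w). \end{displaymath}
If $g_{0,v}$ and its gradient along $S^{n-1}$ both vanished at $w_{0}$, then the homogeneous function $v \cdot \nabla f_{x}$ would have a critical point at $w_{0}$. This would mean $D^{2}f_{x}(w_{0})v = 0$, which is excluded.

Since $v$ ranges over a compact set, there are $c > 0$ and a coordinate cube $\Omega' \subset S^{n-1}$ around $w_{0}$ with the following property. For every $v$ and all sufficiently small $h$, uniformly in $v$, either $|g_{h,v}| \geq c$ throughout $\Omega'$, or one partial derivative of $g_{h,v}$ has absolute value at least $c$ throughout $\Omega'$.

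Shrink $\calU$ and $r$ so that this applies, and so that $W \subset \Omega'$; recall that $\delta \leq h < r$. By \eqref{eta1}, we have $|g_{h,v}(w_{j})| \lesssim \tau$ for every $j$. The functions $g_{h,v}$ are uniformly Lipschitz and $\delta \leq \tau$, so $|g_{h,v}| \lesssim \tau$ on $W$. It follows that
\begin{equation}\label{thin} \calH^{n-1}(\{w \in W : \sigma(w) \leq \lambda\}) \lesssim \tau\lambda^{n-2}, \qquad 0 < \lambda \leq 2. \end{equation}
Indeed, in the first alternative $W$ is empty unless $\tau \gtrsim 1$, and then \eqref{thin} is trivial. In the second alternative, $W$ meets every line in one coordinate direction in length $\lesssim \tau$, and \eqref{thin} follows from Fubini's theorem.

Finally, split the integral in \eqref{key} according to the size of $\sigma$, and use \eqref{thin} with $\lambda = 2^{i}\tau$:
\begin{displaymath} \gamma(\calE) \lesssim \sum_{i \geq 0 \,:\, 2^{i}\tau \leq 2} 2^{-i(m-1)}\,\tau(2^{i}\tau)^{n-2} = \tau^{m}\sum_{i \geq 0 \,:\, 2^{i}\tau \leq 2} (2^{i}\tau)^{n-1-m} \lesssim \tau^{m}. \end{displaymath}
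The last step uses $m \leq n-2$.
\end{proof}

For the rest of this section, $F$ is one of the norms in Theorem \ref{analytic}. In the \emph{analytic case}, which includes $p = 2$, let $O := \R^{n} \setminus \{0\}$. In the \emph{$\ell^{p}$ case}, $p \neq 2$, let $O$ be any open orthant. Then $O$ is a connected open cone on which $F$ is real-analytic. An analytic norm is automatically strictly convex, as its restriction to a line missing the origin is analytic and non-constant.

\begin{lemma}\label{hessian} If $x \neq 0$, then $\det D^{2}f_{x}$ does not vanish identically on $O$.
\end{lemma}

\begin{proof} Write $f = f_{x}$. In the analytic case, $f(x) = F(x) = -f(-x)$, so $\nabla f \not\equiv 0$. In the $\ell^{p}$ case, we may assume by symmetry that $O$ is the positive orthant. Then $f = F^{1-p}\sum_{j} x_{j}z_{j}^{p-1}$, and
\begin{equation}\label{partial} \partial_{i}f(z) = (p-1)F(z)^{1-p}z_{i}^{p-2}\left(x_{i} - \frac{z_{i}f(z)}{F(z)}\right). \end{equation}
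None of these partial derivatives vanishes identically. Otherwise, letting $z_{i} \to 0$ in the last factor would give $x_{i} = 0$, then $f \equiv 0$, and finally $x = 0$.

Suppose that the largest rank of $D^{2}f$ on $O$ is $k < n$. By analyticity, we may choose a point $z \in O$ where the rank is $k$ and $\nabla f(z) \neq 0$. In the $\ell^{p}$ case we also require $\partial_{i}f(z) \neq 0$ for all $i$.

We now use the classical fact that the fibres of a degenerate gradient map are flat, see P. Hartman and L. Nirenberg \cite{HN}. Here is the argument. By the rank theorem, $\nabla f$ maps a neighbourhood of $z$ onto a $k$-dimensional manifold $Y$, and its fibre through $z$ is a connected $(n-k)$-dimensional manifold. The tangent space at any point of this fibre is the kernel of $D^{2}f$. By symmetry of $D^{2}f$, the kernel is the orthogonal complement of the range, and the range is the tangent space of $Y$ at $\nabla f(z)$. So the fibre has constant tangent space, and is an open piece of an affine plane.

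In particular, there is a line $L$ through $z$ along which $\nabla f$ is constant near $z$. This line misses the origin, because $\nabla f$ is homogeneous of degree $-1$ and $\nabla f(z) \neq 0$. By analyticity, $\nabla f$ is constant on the connected set $L \cap O$.

In the analytic case, $L \cap O = L$ and $\nabla f \to 0$ at infinity, which is a contradiction. In the $\ell^{p}$ case, $L \cap O$ has an endpoint $z^{\ast} \neq 0$, and $z^{\ast}_{i} = 0$ for some $i$. Since $p > 1$ and $p \neq 2$, formula \eqref{partial} shows that $|\partial_{i}f|$ tends to either $0$ or $\infty$ at $z^{\ast}$. This is impossible for a non-zero constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}] First, the matrix
\begin{displaymath} D^{2}(F^{2}) = 2(J \otimes J + F\,D^{2}F) \end{displaymath}
is positive definite at almost every point. In the $\ell^{p}$ case, this holds throughout $O$, since $D^{2}(F^{p}) = pF^{p-2}((p-1)J \otimes J + F\,D^{2}F)$ is diagonal with positive entries. In the analytic case, let $c = \min_{S^{n-1}} F^{2}$. The non-negative function $F^{2} - c|\cdot|^{2}$ vanishes somewhere in $O$, and $D^{2}(F^{2})$ is positive definite there. So the determinant of this positive semidefinite analytic matrix is non-zero almost everywhere.

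Fix $x \neq 0$. By the above, Lemma \ref{hessian} and homogeneity, there is an $\calH^{n-1}$-null set $Z \subset S^{n-1}$ such that every $w \in S^{n-1} \setminus Z$ is a regular direction, $F$ is analytic near $w$, and $\det D^{2}f_{x}(w) \neq 0$.

The sphere $S^{n-1}$ is a countable union of sets on which $J$ is Lipschitz. This is clear in the analytic case. In the $\ell^{p}$ case, take the sets where certain coordinates vanish and the others have absolute value at least $1/j$. Covering $Z$ by small balls, we infer from Lemma \ref{cap} and \eqref{trivial} that almost every $V_{0}$ satisfies $x \notin V_{0}$, $P_{V_{0}}x \neq 0$ and $w_{V_{0}}(x) \notin Z$. By Proposition \ref{trans2}, the projections are $m$-transversal at all such pairs $(x,V_{0})$. The theorem now follows from Lemma \ref{energy}.
\end{proof}

\begin{remark} The example of Theorem \ref{example} violates the determinant condition on an open set, as it must. On the cone over $\Gamma$ we have $F(z) = |z|^{2}/(2z_{n})$. So $f_{x}(z) = (z \cdot x)/z_{n}$ for $x \perp e_{n}$, and the Hessian of this function has rank at most two.
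\end{remark}

\section{The bound and the example in Theorem \ref{holder}}

Every hyperplane has the form $V = J(w)^{\perp}$ for some $w \in S^{n-1}$, and then \eqref{euler} shows that $P_{V}$ is the linear projection onto $V$ along $w$. This is the observation behind \cite{Is}. In the plane it gives
\begin{equation}\label{linear} \dim P_{V}(A) = \dim \pi_{w^{\perp}}(A), \qquad V = J(w)^{\perp}. \end{equation}

\subsection{The bound} Ren and Wang \cite{RW} proved that, for a Borel set $A \subset \R^{2}$ with $\dim A = s$,
\begin{displaymath} \dim\{w \in S^{1} : \dim \pi_{w^{\perp}}(A) < u\} \leq \max\{2u - s,0\}, \qquad 0 \leq u \leq \min\{s,1\}. \end{displaymath}
If also $u < (s+\alpha)/2$, this exceptional set has dimension less than $\alpha$. Its image under the $\alpha$-H\"older map $J/|J|$ then has dimension less than one. By \eqref{linear}, $\dim P_{V}(A) \geq u$ for almost every $V$, which proves the first half of Theorem \ref{holder}.

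\subsection{The example} We need a version of the sets in \cite{KM} in which the exceptional directions have positive $\calH^{\alpha}$-measure.

\begin{construction}\label{cantor} Let $0 < t < 1$, let $1 = \delta_{0} > \delta_{1} > \ldots$ tend to zero, and let $n_{k}$ be integers with
\begin{displaymath} n_{k}\delta_{k-1} \geq \delta_{k}^{-t} \geq 4 \quad \text{and} \quad n_{k}\delta_{k} \leq 1/2, \qquad k \geq 1. \end{displaymath}
The interval of generation zero is $[0,1]$. The intervals of generation $k$ are those of the form $[j/n_{k},j/n_{k} + \delta_{k}]$, $j \in \Z$, which lie in an interval of generation $k-1$. Each parent has at least $n_{k}\delta_{k-1}/2$ children. Dividing mass equally among children, we get a probability measure $\nu$ on the limit set $E$.

An interval of generation $k$ has at most $2/(n_{k}\delta_{k-1})$ times the mass of its parent. Its mass is therefore at most $2\delta_{k}^{t}$, and, by the same bound for the parent, at most $4\delta_{k-1}^{t-1}/n_{k}$. An interval $I$ of length $r \in [\delta_{k},\delta_{k-1}]$ meets $\lesssim 1 + rn_{k}$ intervals of generation $k$, so
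\begin{equation}\label{frostman} \nu(I) \lesssim \delta_{k}^{t} + r\delta_{k-1}^{t-1} \lesssim r^{t}. \end{equation}
\end{construction}

Fix $\alpha < s < 2-\alpha$, and set
\begin{displaymath} Q_{k} := \lceil \delta_{k}^{-\alpha}\delta_{k-1}^{-1} \rceil \quad \text{and} \quad q_{k} := \lceil \delta_{k}^{-(s-\alpha)/2}\delta_{k-1}^{-1} \rceil. \end{displaymath}
Since $(s+\alpha)/2 < 1$, we can choose the numbers $\delta_{k} \leq \delta_{k-1}^{k}$ recursively so small that Construction \ref{cantor} applies with each of the three choices
\begin{displaymath} (n_{k},t) = \left(q_{k}Q_{k},\frac{s+\alpha}{2}\right), \qquad \left(q_{k},\frac{s-\alpha}{2}\right), \qquad (Q_{k},\alpha). \end{displaymath}
Call the resulting sets $E_{1}$, $E_{2}$ and $\Lambda$, respectively, and let $A := E_{1} \times E_{2}$. By \eqref{frostman}, $\dim A \geq s$. Since $A$ is covered by $q_{k}^{2}Q_{k} = \delta_{k}^{-s-o(1)}$ squares of side $\delta_{k}$, in fact $\dim A = s$.

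If $x \in A$ and $\lambda \in \Lambda$, then $x_{1} + \lambda x_{2} \in [0,2]$ lies within $3\delta_{k}$ of $(q_{k}Q_{k})^{-1}\Z$ for every $k$. As $q_{k}Q_{k} = \delta_{k}^{-(s+\alpha)/2 - o(1)}$, it follows that
\begin{equation}\label{small} \dim\{x_{1} + \lambda x_{2} : x \in A\} \leq \frac{s+\alpha}{2}, \qquad \lambda \in \Lambda. \end{equation}

Now let $\nu$ be the measure constructed on $\Lambda$, and define
\begin{displaymath} F(z) := |z| + \int |z_{1} + \lambda z_{2}| \, d\nu\lambda, \qquad z \in \R^{2}. \end{displaymath}
This is a norm, and it is strictly convex because of the first term. Since $\nu$ has no atoms,
\begin{displaymath} J(z) = \frac{z}{|z|} + \int \sgn(z_{1} + \lambda z_{2})\,(1,\lambda) \, d\nu\lambda, \qquad z \neq 0. \end{displaymath}
For unit vectors $z$ and $z'$, the signs in the integrals for $J(z)$ and $J(z')$ can differ only if $|z_{1} + \lambda z_{2}| \leq 2|z-z'|$. Such $\lambda \in [0,1]$ form an interval of length $\lesssim |z-z'|$. So $J$ is $\alpha$-H\"older on $S^{1}$ by \eqref{frostman}.

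For $\lambda \in \Lambda$, the projection onto the line $V_{\lambda} := J(-\lambda,1)^{\perp}$ has the same kernel as $x \mapsto x_{1} + \lambda x_{2}$. Hence $\dim P_{V_{\lambda}}(A) \leq (s+\alpha)/2$ by \eqref{small}. It remains to see that these lines have positive measure. The first coordinate of $J(-\lambda,1)$ is
\begin{displaymath} \psi(\lambda) = -\frac{\lambda}{\sqrt{1+\lambda^{2}}} + 1 - 2\nu([0,\lambda]), \qquad 0 \leq \lambda \leq 1. \end{displaymath}
The function $\psi$ is continuous and strictly decreasing, and its Stieltjes measure satisfies $-d\psi \geq 2\nu$. So $\psi(\Lambda)$ has length at least $2\nu(\Lambda) = 2$. Thus $\{J(-\lambda,1) : \lambda \in \Lambda\}$ is a subset of the dual unit circle with positive length, and its radial projection to $S^{1}$ has positive length as well. The proof of Theorem \ref{holder} is complete.

\begin{remark}\label{hyperplanes} In \cite[\S6]{Is}, Iseli also asks whether her planar counterexample extends to hyperplanes in $\R^{n}$. It does, in every class $C^{1,\alpha}$ with $\alpha < 1$. With $F$ and $A$ as above, give $\R^{2} \times \R^{n-2}$ the strictly convex $C^{1,\alpha}$ norm $(F(z)^{2} + |z'|^{2})^{1/2}$, and let $A' := A \times [0,1]^{n-2}$. The gradient of this norm at $(z,z')$ is parallel to $(F(z)J(z),z')$. As $z = (-\lambda,1)$ varies over $\lambda \in \Lambda$, and $z'$ over $\R^{n-2}$, the hyperplanes $V$ normal to these vectors form a set of positive measure. For each of them, $P_{V}$ is the projection along $(z,z')$, so it preserves the functional $x_{1} + \lambda x_{2}$. This functional is therefore non-zero on $V$, and \eqref{small} gives
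\begin{displaymath} \dim P_{V}(A') \leq n - 2 + \frac{s+\alpha}{2} < \min\{\dim A',n-1\}. \end{displaymath}
\end{remark}

\section{Open questions}

\begin{question} Is strong convexity needed in Theorem \ref{main}(ii), or does the bound $\min\{s,m-1\}$ hold for all strictly convex $C^{1,1}$ norms?
\end{question}

\begin{question} How large can the Hausdorff dimension of the exceptional set of planes in Theorem \ref{analytic} be? In particular, do the Euclidean estimates remain valid for the $\ell^{p}$-norms?
\end{question}

\begin{question} What is the sharp form of Theorem \ref{holder} for $C^{1,\alpha}$ norms on $\R^{n}$, $n \geq 3$?
\end{question}

\end{document}
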